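\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\ph}[1]{\mathrm{e}^{\mathrm{j}#1}}

\begin{document}
\title{On the Gaussian Interference Channel with Half-Duplex Causal Cognition:
A Short Proof of the Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the two-user Gaussian interference channel in which a
half-duplex cognitive source overhears the primary source. Cardone, Tuninetti,
Knopp and Salim showed that, under symmetric interference, an explicit
sum-rate upper bound is achievable to within 8.5048 bits, and they deduced the
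generalized Degrees of Freedom (gDoF). Their proof examines ten parameter
regimes. Here the same bound is achieved to within 8 bits by one linear
superposition scheme with one power allocation, which applies whenever the
interference is above the noise. Its analysis rests on a one-line inequality
and needs neither dirty paper coding nor any capacity result for the
full-duplex channel. The upper bound is derived as well. The two companion
results for asymmetric interference are then recovered with their original
constants.
\end{abstract}

\section{Introduction}
A small base station that shares its band with a macro base station can
overhear the macro signal, and can use what it learns to relay data or to
cancel interference. A half-duplex radio pays for this knowledge, because it
must be silent while it listens.

The Gaussian Half-Duplex Causal Cognitive Interference Channel (G-HD-CCIC)
models this trade-off. A primary source PTx and a cognitive source CTx send
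independent messages to their destinations PRx and CRx. At each instant CTx
either transmits or listens to PTx over a noisy link.

Cardone, Tuninetti, Knopp and Salim \cite{CTKS} considered three topologies.
Their main theorem gives the sum-capacity of the interference-symmetric
channel to within 8.5048 bits, and its gDoF in closed form. Two companion
theorems treat the $Z$-channel and the $S$-channel, in which one interfering
link is missing. Our purpose is to give a simpler proof of the main theorem.

\subsection{Related Work}
{\bf Non-cooperative IC:}
For the Interference Channel (IC), the split into common and private messages
is that of Han and Kobayashi \cite{HK}. From Etkin, Tse and Wang \cite{ETW} we
take the rule that a private signal should reach the other destination at the
noise level, and also the genie signals used in the converse.

{\bf IC with conferencing sources:}
The scheme closest to ours is due to Bagheri, Motahari and Khandani
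\cite{BMK}, who studied the symmetric IC with positive real gains and a
noiseless one-way link between the sources. We use their message structure
and decoding order. Their cooperative codeword is decoded at both
destinations, and their power allocation changes between weak interference
and three cases of strong interference. Wang and Tse \cite{WT} allowed
arbitrary complex gains and zero-forced the cooperative private signals. They
identified the principle that one conference bit buys up to one bit of rate,
and obtained the capacity region to within 6.5 bits per user. Neither result
can be quoted in place of Lemma~\ref{lem:two} below, because the first does
not cover arbitrary phases and the gap of the second is too large.

{\bf Full-Duplex IC with source cooperation:}
The upper bound of \cite{CTKS} adapts bounds of H{\o}st-Madsen \cite{HM},
Tuninetti \cite{Tun}, and Prabhakaran and Viswanath \cite{PV}. In rederiving
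it we condition on a signal that makes the two messages independent, as
Willems \cite{Willems} did for conferencing encoders; see also
\cite{BMK,WT,TU}. Constant gaps for a full-duplex cognitive source appear in
\cite{FD1,FD2}.

{\bf Half-Duplex IC with source cooperation:}
Treating the listen/transmit state as a channel input is due to Kramer
\cite{Kramer}. Wu, Prabhakaran, Viswanath and Wang \cite{Wu} used the
listening time to create noiseless bit-pipes. Lemma~\ref{lem:one} is a special
case of their reduction, with the listening phase of \cite{CTKS}.

\subsection{Contributions}
The coding ingredients are thus known. What is new is a choice of signals and
rates for which the analysis becomes short.

$\bullet$ We prove \cite[Theorem 1]{CTKS} with a gap of 8 bits. The original
proof has ten regimes. It uses three cooperative schemes, two of them with
dirty paper coding, and refers four regimes to \cite{FD1}. We use one
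cooperative scheme for weak, strong and very strong interference alike. Its
decoding conditions follow from inequality \eqref{eq:key}.

$\bullet$ We compare the inner and outer bounds at every value of the
listening fraction. The gap computation therefore needs no optimized schedule
and no thresholds on the cooperation link.

$\bullet$ The same comparison gives \cite[Theorems 2 and 3]{CTKS}. That part
is not needed for the main theorem.

\subsection{Paper Organization}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:ob} proves the
upper bound. Section~\ref{sec:sym} states the main theorem and the two lemmas
behind it. Sections~\ref{sec:Z} and~\ref{sec:S} cover the asymmetric channels,
and Section~\ref{sec:concl} closes. The gaps are computed in
Appendix~\ref{app:gap} and the lemmas are proved in Appendix~\ref{app:ach}.

\section{Channel Model}
\label{sec:model}
Logarithms are in base 2, $[x]^+:=\max\{0,x\}$ and $\bg:=1-\gamma$. The
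outputs at CTx, PRx and CRx are
\begin{align*}
Y_f&=(1-M)\sqrt{\sC}\,X_p+Z_f,\\
Y_p&=\sqrt{\sS}\,X_p+M\sqrt{\sI_c}\,\ph{\theta_c}X_c+Z_p,\\
Y_c&=\sqrt{\sI_p}\,\ph{\theta_p}X_p+M\sqrt{\sS}\,X_c+Z_c,
\end{align*}
where $M=0$ if CTx listens and $M=1$ if it transmits. The gains $\sS>0$ and
$\sI_p,\sI_c,\sC\geq0$ and the phases are arbitrary and known to all nodes.
The noises are independent $\mathcal{CN}(0,1)$ and memoryless, and each input
has average power at most 1.

The messages $W_p,W_c$ are independent and uniform, with rates $R_p,R_c$. At
time $t\in[1:N]$, $X_{p,t}$ is a function of $W_p$, and $(X_{c,t},M_t)$ is a
function of $(W_c,Y_f^{t-1})$. In particular the schedule may be random. The
sum-capacity $R^\star$ is the supremum of $R_p+R_c$ over codes with vanishing
error probability.

The interference-symmetric channel has $\sI_p=\sI_c=\sI$. The $Z$-channel has
$(\sI_p,\sI_c)=(0,\sI)$ and the $S$-channel has $(\sI_p,\sI_c)=(\sI,0)$. With
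$\sI=\sS^\alpha$ and $\sC=\sS^\beta$ for $\alpha,\beta\geq0$, the gDoF is
\[
\mathsf{d}:=\lim_{\sS\to\infty}\frac{R^\star}{2\log(1+\sS)}.
\]

The main theorem uses one coding theorem, that of the Gaussian Multiple Access
Channel (MAC) \cite[Ch.~4]{EK}. With independent Gaussian codebooks, a
receiver can decode a set of codewords, treating all others as noise, if
every subset has total rate at most $\log(1+x)$. Here $x$ is the total
received power of the subset divided by the power of the noise and the
undecoded codewords. Rates on the boundary are understood as limits.

\section{Sum-capacity Upper Bound}
\label{sec:ob}
For $i\in\{p,c\}$ let $K_i:=\max\{\sS,\sI_i\}$ and
$G_i:=(\sqrt{\sS}+\sqrt{\sI_i})^2$. The bound of \cite[eq.~(4)--(7)]{CTKS} is
\begin{equation}
R^\star\leq R^{\rm(OB)}:=\max_{\gamma\in[0,1]}
\min\{\CS_1,\CS_2,\DT_1,\DT_2,\PV\},
\label{eq:ob}
\end{equation}
where
\begin{align*}
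\CS_1&:=2.507+\gamma\log(1+\sS+\sC)+2\bg\log(1+\sS),\\
\CS_2&:=2.507+\gamma\log(1+\sS+\sI_p)
 +\bg\log\big(1+G_p+G_c+(\sS+\sqrt{\sI_p\sI_c})^2\big),\\
\DT_1&:=3+\gamma\log(1+\sS)+\bg\log\big((1+G_c)K_c/\sI_c\big),\\
\DT_2&:=2+\gamma\log(1+\sC+K_p)+\bg\log\big((1+G_p)K_p/\sI_p\big),\\
\PV&:=3.5048+\gamma\log(1+\sS+\sC+\sI_p)
 +\bg\log\big((1+\sI_p+\sS/\sI_c)(1+\sI_c+\sS/\sI_p)\big).
\end{align*}
A term that divides by a zero gain is omitted, with one exception: if
$\sI_c=0$, the factor $K_c/\sI_c$ in $\DT_1$ is read as $1+\sS$. This reading
gives the $S$-channel gDoF expression of \cite{CTKS}.

For completeness we derive \eqref{eq:ob}. Fix a code of length $N$ with
vanishing error probability. Variables without a time index are taken at a
uniformly random time. Let $Y:=(Y_f,Y_p,Y_c)$ and $\gamma:=\mathbb{P}[M=0]$.
We omit the vanishing terms from Fano's inequality.

{\bf (i) The constants.}
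The input powers are at most $1/\gamma$ given $M=0$, and at most $1/\bg$ given
$M=1$. Each bound below has the form $H(M)+\gamma\log u_0+\bg\log u_1$. Here
$u_0$ and $u_1$ exceed the corresponding arguments in \eqref{eq:ob} by factors
of at most $1/\gamma$ and $1/\bg^{\,m}$, with $m\in\{1,2\}$. For $m=1$ the
resulting additive constant is $2H(M)\leq2$. For $m=2$ it is
\[
-2\gamma\log\gamma-3\bg\log\bg<2.507,
\]
since this concave function peaks at the root $\gamma\approx0.5305$ of
$\mathrm{e}\bg^3=\gamma^2$, with value $2.5067\ldots$

{\bf (ii) The terms $\CS_1$ and $\CS_2$.}
The cut-set inequalities \cite[Ch.~18]{EK} and the Gaussian maximum-entropy
bound give
\begin{align*}
R_p&\leq I(X_p;Y_p,Y_f|X_c,M)
 \leq\gamma\log\Big(1+\frac{\sS+\sC}{\gamma}\Big)
 +\bg\log\Big(1+\frac{\sS}{\bg}\Big),\\
R_c&\leq I(X_c,M;Y_c|X_p)\leq H(M)+\bg\log\Big(1+\frac{\sS}{\bg}\Big),\\
R_p+R_c&\leq I(X_p,X_c,M;Y_p,Y_c)\\
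&\leq H(M)+\gamma\log\Big(1+\frac{\sS+\sI_p}{\gamma}\Big)
 +\bg\log\Big(1+\frac{G_p+G_c}{\bg}
 +\frac{(\sS+\sqrt{\sI_p\sI_c})^2}{\bg^2}\Big).
\end{align*}
The last line uses $\det(\mathbf{I}+\Sigma)=1+\operatorname{tr}\Sigma
+\det\Sigma$ for $2\times2$ matrices.

{\bf (iii) The terms $\DT_1$ and $\DT_2$.}
Let $\{i,j\}=\{p,c\}$. The input of source $i$ at time $t$ is a function of
$(W_i,Y^{t-1})$, so
\begin{align*}
N(R_p+R_c)&\leq I(W_i;Y_i^N)+I(W_j;Y^N|W_i)\\
&\leq\sum_t\big[I(W_i,W_j,Y^{t-1};Y_{i,t})
 +I(W_j;Y_t|W_i,Y^{t-1},Y_{i,t})\big]\\
&\leq N\big[H(M)+I(X_p,X_c;Y_i|M)+I(X_j;Y|X_i,Y_i,M)\big].
\end{align*}
In the last step, conditioning the two terms on $M$ costs at most
$I(M;Y_i)+H(M|Y_i)=H(M)$.

Correlating $Z_p$ with $Z_c$ changes neither the error probabilities nor the
law of the inputs. As in \cite{Sato}, correlate them so that, once $X_i$ is
removed, the weaker of the two destinations' observations of $X_j$ is a
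degraded version of the stronger.

Given $M=0$, the two mutual informations total at most $\log(1+\sS/\gamma)$ if
$i=p$, and at most $I(X_p;Y|M=0)\leq\log(1+(\sC+K_p)/\gamma)$ if $i=c$.
Given $M=1$, the first is at most $\log(1+G_j/\bg)$, and the second vanishes
if $\sI_j\geq\sS$. If $0<\sI_j<\sS$, the two observations are
$O=\sqrt{\sS}X_j+Z_j$ and $\xi O+Z'$, where $|\xi|^2=\sI_j/\sS$ and $Z'$ is an
independent noise of variance $1-|\xi|^2$. The second term is then at most
\[
h(Z'/\xi)-h(Z_j\,|\,\xi Z_j+Z')=\log(\sS/\sI_j).
\]
This proves both terms with $m=1$. If $j=c$ and $\sI_c=0$, the second term is
at most $\log(1+\sS/\bg)$, which proves $\DT_1$ with $m=2$.

{\bf (iv) The term $\PV$.}
Take independent noises again. Let $T$ consist of $M^N$, $Y_f^N$ and the
outputs of both destinations in the listening slots. The density of $T$ given
$(w_p,w_c)$ is a product of Gaussian densities that depend only on $w_p$, and
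of indicators of the switching rule that depend only on $w_c$. Hence, given
$T$, the messages are independent and each input depends only on its own
message. The destination noises in the transmit slots remain white and
independent of the messages. The chain rule gives
\[
I(W_p,W_c;T)\leq
N\Big[H(M)+\gamma\log\Big(1+\frac{\sS+\sC+\sI_p}{\gamma}\Big)\Big].
\]
Let bold letters denote sequences restricted to the transmit slots, and put
$\mathbf{E}_i:=\sqrt{\sI_i}\,\ph{\theta_i}\mathbf{X}_i+\mathbf{Z}_j$, so that
$\mathbf{Y}_i=\sqrt{\sS}\,\mathbf{X}_i+\mathbf{E}_j$. Then
\begin{align*}
N(R_p+R_c)-I(W_p,W_c;T)&\leq\sum_i I(W_i;\mathbf{Y}_i,\mathbf{E}_i|T)\\
&=\sum_i\big[h(\mathbf{E}_i|T)+h(\mathbf{Y}_i|\mathbf{E}_i,T)
 -h(\mathbf{E}_j|T)-h(\mathbf{Z}_j|T)\big]\\
&\leq N\bg\sum_i\log\Big(1+\frac{\sI_j}{\bg}+\frac{\sS}{\sI_i}\Big).
\end{align*}
For the last step, the terms $h(\mathbf{E}_i|T)$ cancel in the sum. Subtract
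from $\mathbf{Y}_i$ the multiple of $\mathbf{E}_i$ that removes
$\mathbf{X}_i$. The remainder has average power at most
$1+\sI_j/\bg+\sS/\sI_i$, and the maximum-entropy bound and Jensen's inequality
apply. This proves $\PV$ with $m=2$, and completes the proof of \eqref{eq:ob}.

\section{The Interference-Symmetric G-HD-CCIC}
\label{sec:sym}
The following is \cite[Theorem 1]{CTKS}, with 8 in place of 8.5048. In all
gDoF formulas a fraction with zero numerator is zero.

\begin{theorem}
\label{thm:sym}
For the interference-symmetric G-HD-CCIC with any gains and phases,
$R^{\rm(OB)}-8\leq R^\star\leq R^{\rm(OB)}$. The gDoF is
\begin{align}
\mathsf{d}^{\rm(SYM)}
&=\frac12\max_{\gamma\in[0,1]}\min\Big\{\gamma\max\{1,\beta\}+2\bg,\ \
 \gamma+\bg\big(\max\{1,\alpha\}+[1-\alpha]^+\big),\nonumber\\
&\hspace{32mm}\gamma\max\{\alpha,\beta,1\}+2\bg\max\{\alpha,1-\alpha\}\Big\}
\label{eq:d1}\\
&=\begin{cases}
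1-\alpha+\frac12\frac{[\beta-2+2\alpha]^+\alpha}{\beta+\alpha-1}
 &\alpha\in[0,1/2),\\
\alpha+\frac12\frac{[\beta-2\alpha]^+(2-3\alpha)}{\beta-3\alpha+1}
 &\alpha\in[1/2,2/3),\\
\max\{1-\alpha/2,\alpha/2\}&\alpha\in[2/3,2),\\
1+\frac12\frac{[\beta-2]^+(\alpha-2)}{\beta+\alpha-3}&\alpha\in[2,\infty).
\end{cases}
\label{eq:d2}
\end{align}
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:sym} deduces the theorem from the two lemmas below, which
are proved in Appendix~\ref{app:ach}.
\end{IEEEproof}

{\bf The listening phase:}
Consider the channel in which CTx always transmits. Call a pair $(A,B)$
\emph{supported} if, for every $\kappa\geq0$, this channel achieves a sum-rate
of at least $\min\{A+\kappa,B\}$ when CTx knows in advance a part of $W_p$ of
rate at most $\kappa$. In words, each shared bit adds one bit to the sum-rate
until the ceiling $B$ is reached. Listening supplies the shared bits.

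\begin{lemma}
\label{lem:one}
In any topology, if $(A,B)$ is supported, then $R^\star\geq\min\{L_A,L_B\}$
for every $\gamma\in[0,1]$, where
\[
L_A:=\gamma\log(1+\sS+\sC)+\bg A-\gamma,\qquad
L_B:=\gamma\log(1+\sS)+\bg B-\gamma.
\]
\end{lemma}

{\bf The transmitting phase:}
From now on let $k:=\min\{\sS,\sI\}$, $K:=\max\{\sS,\sI\}$ and
$G:=(\sqrt{\sS}+\sqrt{\sI})^2$. Note that $G\leq2(\sS+\sI)\leq4K$.

\begin{lemma}
\label{lem:two}
For the interference-symmetric channel with $\sI\geq1$, the following pair is
supported:
\[
A=2\log(1+k+\sS/\sI)-4,\qquad B=\log\big((1+K)K/\sI\big)-3.
\]
\end{lemma}

The scheme adds to the signals of \cite{ETW} one codeword that carries the
shared bits and cancels at CRx. This codeword may also nearly cancel at PRx,
but only if $\sS$ and $\sI$ are close. In that case the two common codewords
arrive with similar powers and reach the ceiling without help. Inequality
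\eqref{eq:key} expresses this for all gains at once, which is why the scheme
needs no regimes.

{\bf Comparisons:}
(i) For $\sI>0$, Section~\ref{sec:ob} proves $\DT_1$ and $\PV$ with the
smaller constants 2 and 2.507. With these, Appendix~\ref{app:sym} determines
$R^\star$ to within 7 bits.
(ii) Our destinations decode up to three codewords jointly, whereas those of
\cite{CTKS} decode successively.
(iii) We improve only the worst-case gap. In several individual regimes
\cite{CTKS} reports smaller gaps.

\section{The $Z$-channel}
\label{sec:Z}
Lemma~\ref{lem:one} also yields \cite[Theorem 2]{CTKS}.

\begin{theorem}
\label{thm:Z}
For the $Z$-channel, $R^{\rm(OB)}-4.507\leq R^\star\leq R^{\rm(OB)}$, and
\begin{align*}
\mathsf{d}^{\rm(Z)}
&=\frac12\max_{\gamma\in[0,1]}\min\big\{\gamma\max\{1,\beta\}+2\bg,\
 \gamma+\bg\max\{\alpha,2-\alpha\}\big\}\\
&=\begin{cases}
\max\{1-\alpha/2,\alpha/2\}&\alpha\in[0,2),\\
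1+\frac12\frac{[\beta-2]^+(\alpha-2)}{\beta+\alpha-3}&\alpha\in[2,\infty).
\end{cases}
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:Z}, which uses the relaying scheme of \cite{CTKS}.
\end{IEEEproof}

\section{The $S$-channel}
\label{sec:S}
With the convention stated after \eqref{eq:ob}, we likewise obtain
\cite[Theorem 3]{CTKS}.

\begin{theorem}
\label{thm:S}
For the $S$-channel, $R^{\rm(OB)}-5\leq R^\star\leq R^{\rm(OB)}$, and
\begin{align*}
\mathsf{d}^{\rm(S)}
&=\frac12\max_{\gamma\in[0,1]}\min\big\{\gamma+2\bg,\
 \gamma\max\{\alpha,\beta,1\}+\bg\max\{\alpha,2-\alpha\}\big\}\\
&=\begin{cases}
1-\frac\alpha2+\frac12\frac{\alpha[\alpha+\beta-2]^+}{\beta+\alpha-1}
 &\alpha\in[0,1),\\
\frac\alpha2+\frac12\frac{(2-\alpha)[\beta-\alpha]^+}{\beta-\alpha+1}
 &\alpha\in[1,2),\\
1&\alpha\in[2,\infty).
\end{cases}
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:S}, where one dirty paper scheme takes the place of the
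two in \cite{CTKS}.
\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}
When the interference is above the noise, the sum-capacity of the
interference-symmetric G-HD-CCIC is, up to a constant, the maximum over the
listening fraction of the smaller of two affine functions. One counts the bits
that CTx can overhear, and the other is a ceiling that cooperation cannot
raise. Adding a single zero-forced codeword to the Han--Kobayashi scheme
attains their minimum. The regimes of the gDoF formula appear only when this
maximum is written out.

\appendices

\section{Gap and gDoF Computations}
\label{app:gap}

\subsection{Interference-symmetric G-HD-CCIC}
\label{app:sym}
{\bf Gap.}
If $\sI<1$, treating interference as noise achieves $2\log(1+\sS/2)$. Since
$1+2G+(\sS+\sI)^2\leq(2+\sS+\sI)^2$, we have $\CS_2\leq2.507+2\log(3+\sS)$.
The gap is at most $2.507+\log9<6$.

If $\sI\geq1$, apply Lemma~\ref{lem:one} to the pair of Lemma~\ref{lem:two}.
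For every $\gamma$, subtracting term by term gives
\begin{align*}
\DT_1-L_B&\leq3+\gamma+5\bg\leq8&&\text{since }1+G\leq4(1+K),\\
\CS_1-L_A&\leq2.507+\gamma+4\bg\leq6.507&&\text{if }k=\sS,\\
\PV-L_A&\leq3.5048+2\gamma+4\bg\leq7.5048&&\text{if }k=\sI.
\end{align*}
The last line uses $1+\sS+\sC+\sI\leq2(1+\sS+\sC)$. Therefore
\begin{equation}
R^\star\leq R^{\rm(OB)}\leq\max_\gamma\min\{\CS_1,\DT_1,\PV\}
\leq\max_\gamma\min\{L_A,L_B\}+8\leq R^\star+8.
\label{eq:chain}
\end{equation}

{\bf gDoF.}
For $\sS\geq1$ we have $\sI=\sS^\alpha\geq1$. Divide \eqref{eq:chain} by
$\log(1+\sS)$ and let $\sS\to\infty$. All terms are affine in $\gamma$, so
they converge uniformly. The third member of \eqref{eq:chain} gives
\eqref{eq:d1}. The fourth gives $2\mathsf{d}^{\rm(SYM)}=F(w,x,y)$ with
\[
w=\max\{1,\beta\},\qquad x=2\max\{\min\{1,\alpha\},1-\alpha\},\qquad
y=\max\{\alpha,2-\alpha\},
\]
where, for $w,x,y\geq1$,
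\begin{equation}
F(w,x,y):=\max_{\gamma\in[0,1]}\min\{\gamma w+\bg x,\ \gamma+\bg y\}
=\begin{cases}
y&x\geq y,\\
x+\dfrac{[w-x]^+(y-x)}{w-1+y-x}&x<y.
\end{cases}
\label{eq:F}
\end{equation}
Indeed, $\gamma+\bg y$ is non-increasing, so $\gamma=0$ is optimal unless
$x<y$ and $x<w$. In that case the optimum is the crossing point
$\gamma=(y-x)/(w-1+y-x)$. On the first, second and fourth intervals of
\eqref{eq:d2}, $(x,y)$ equals $(2-2\alpha,2-\alpha)$, $(2\alpha,2-\alpha)$ and
$(2,\alpha)$. On the third, $x\geq y$. Since $w>x$ forces $w=\beta$,
\eqref{eq:F} is \eqref{eq:d2}. This proves Theorem~\ref{thm:sym}.

\subsection{$Z$-channel}
\label{app:Z}
{\bf Gap for $\sI\leq\sS(1+\sS)$.}
The sum-rate $R_0:=\log\frac{(1+\sS+\sI)(1+K)}{1+\sI}$ needs no cooperation.
PRx treats $X_c$ as noise if $\sI\leq\sS$, and otherwise decodes it first, at
rate $\log(1+\frac{\sI}{1+\sS})\leq\log(1+\sS)$. If $\sI\geq\min\{\sS,3\}$,
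then $\frac K\sI\leq\frac43\cdot\frac{1+K}{1+\sI}$, and so
$\DT_1\leq R_0+3+\log\frac83<R_0+4.507$. Otherwise
$1+\sS+G+\sS^2\leq(1+\sS)(4+\sS)\leq2^{R_0+2}$, and so $\CS_2\leq R_0+4.507$.

{\bf Gap for $\sI>\sS(1+\sS)$.}
CTx gives power $1/(1+\sS)$ to a codeword for the shared bits and the rest to
its own codeword. CRx decodes the latter at rate $[\log(1+\sS)-1]^+$. So does
PRx, which sees $X_c$ at signal-to-noise ratio $\sI/(1+\sS)>\sS$ when it
treats $X_p$ as noise. PRx then decodes the shared bits at any rate up to
$\log(1+\sI/(1+\sS)^2)$, and finally $X_p$ at rate $\log(1+\sS)$. Thus
\[
A=2\log(1+\sS)-1,\qquad B=\log\big((1+\sS)^2+\sI\big)-1
\]
is supported. We have $\CS_1-L_A=3.507$. Also
$1+G\leq1+3.5\,\sS+1.4\,\sI\leq1.4\big((1+\sS)^2+\sI\big)$, so
$\DT_1-L_B\leq4+\log1.4<4.507$.

{\bf gDoF.}
The pre-log of $\CS_2$ is $\gamma+\bg\max\{2,\alpha\}$, which is at least that
of $\DT_1$. The terms $\CS_1$ and $\DT_1$ give
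$2\mathsf{d}^{\rm(Z)}=F(\max\{1,\beta\},2,\max\{\alpha,2-\alpha\})$, and
\eqref{eq:F} completes the proof of Theorem~\ref{thm:Z}.

\subsection{$S$-channel}
\label{app:S}
Only here do we use Costa's theorem \cite{Costa}: additive Gaussian
interference known in advance to the encoder does not reduce the capacity of
a Gaussian channel, and a Gaussian input independent of the interference
attains it.

{\bf Gap.}
We have $\DT_1\leq3+2\log(1+\sS)$. If $\sI\leq1$, CRx treats $X_p$ as noise,
and if $\sI\geq\sS(1+\sS)$, it decodes $X_p$ first. Either way
$2\log(1+\sS)-1$ is achievable, and the gap is at most 4.

Otherwise let $\lambda:=\min\{1,(1+\sS)/\sI\}$. PTx superposes a common, a
shared and a private codeword, with powers $1-\lambda$, $\lambda-1/\sI$ and
$1/\sI$. CRx decodes the common codeword at rate
\[
r:=\log\frac{1+\sS+\sI}{1+\sS+\sI\lambda}\geq\log\frac{1+\sS+\sI}{1+\sS}-1,
\]
and so does PRx, because $\sS>\sI/(1+\sS)$. CTx precodes against the shared
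codeword and obtains $\log(1+\sS/2)\geq\log(1+\sS)-1$. PRx decodes the shared
codeword at any rate up to $\log\frac{1+\sS\lambda}{1+\sS/\sI}$, and then the
private one at rate $\log(1+\sS/\sI)$. At the largest shared rate,
$R_p=r+\log(1+\sS\lambda)\geq\log(1+\sS)-1$. This is clear if $\lambda=1$, and
otherwise follows from $(1+\sS+\sI)(1+\sS\lambda)\geq(1+\sS)^2$. Thus
\[
A=\log\big((1+\sS+\sI)(1+\sS/\sI)\big)-2,\qquad B=2\log(1+\sS)-2
\]
is supported. Note that $\DT_1-L_B\leq5$ and $(1+G)K/\sI\leq2^{A+3}$. If
$\sI\leq1+\sS+\sC$, then $\DT_2-L_A\leq2+2\gamma+3\bg\leq5$. If not, then
$1+\sC+K\leq2\sI\leq2^{A+3}$, so $\min\{\DT_1,\DT_2\}\leq\min\{A,B\}+5$, and
Lemma~\ref{lem:one} with $\gamma=0$ suffices.

{\bf gDoF.}
Only $\DT_1$ and $\DT_2$ were used, so
$2\mathsf{d}^{\rm(S)}=F(\max\{\alpha,\beta,1\},\max\{\alpha,2-\alpha\},2)$.
Now \eqref{eq:F} completes the proof of Theorem~\ref{thm:S}.

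\section{The Achievable Scheme}
\label{app:ach}

\subsection{Phase 1 of duration $\gamma$: proof of Lemma~\ref{lem:one}}
While CTx listens, PTx sends one part of $W_p$ to PRx at rate $\rho$ and
another part to CTx at rate up to $\sigma$, where
\[
\rho\geq\log(1+\sS)-1,\qquad\rho+\sigma\geq\log(1+\sS+\sC)-1.
\]
If $\sC\leq\sS$, take $\rho=\log(1+\sS)$ and $\sigma=0$. Otherwise superpose
two codewords, giving power $1/(1+\sS)$ to the one for CTx. PRx decodes the
other at rate $\rho=\log(1+\sS)-\log(1+\frac{\sS}{1+\sS})$. CTx, being the
stronger receiver, removes that codeword and obtains
$\sigma=\log(1+\frac{\sC}{1+\sS})$.

In the remaining time use the supported pair with $\kappa=\gamma\sigma/\bg$.
The sum-rate delivered to the destinations is at least
\[
\gamma\rho+\min\{\bg A+\gamma\sigma,\ \bg B\}\geq\min\{L_A,L_B\}.
\]
The case $\gamma=1$ follows by continuity.\hfill$\blacksquare$

\subsection{Phase 2 of duration $1-\gamma$: proof of Lemma~\ref{lem:two}}
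Take five independent unit-power Gaussian codebooks. The codewords $U_p,U_c$
are common, $P_p,P_c$ are private, and $V$ carries the shared part of $W_p$.
With $\mu:=(1-1/\sI)/2$, send
\begin{align*}
X_p&=\sqrt\mu\,\big(U_p+\sqrt{\sS/K}\;V\big)+P_p/\sqrt{\sI},\\
X_c&=\sqrt\mu\,\big(U_c-\sqrt{\sI/K}\;\ph{\theta_p}V\big)+P_c/\sqrt{\sI}.
\end{align*}
Each power is at most $2\mu+1/\sI=1$, and $V$ cancels at CRx.

{\bf Signal-to-noise ratios.}
PRx first decodes $(U_p,U_c,V)$ and CRx first decodes $(U_p,U_c)$. At each
destination the noise and the private codewords have total power
$D:=2+\sS/\sI$. Relative to $D$, the weaker and the stronger common codeword
arrive with powers $a:=\mu k/D$ and $b:=\mu K/D$. The codeword $V$ reaches PRx
with relative power
\[
g:=\frac{\mu\,|\sS-\sI\,\ph{(\theta_p+\theta_c)}|^2}{KD}
\geq\frac{\mu(K-k)^2}{KD}\geq b-2a.
\]
Hence
\begin{equation}
1+b\leq1+2a+g\leq(1+a)(1+a+g).
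\label{eq:key}
\end{equation}

{\bf Rates.}
Give each common codeword the rate $r$ and give $V$ the rate $v$, where
\[
r:=\min\big\{\log(1+a),\tfrac12\log(1+b)\big\},\qquad
v:=\min\{\kappa,\ \log(1+b)-2r\}.
\]
Since $2r+v\leq\log(1+b)$, every MAC constraint that involves the stronger
common codeword holds. The remaining constraints are
\[
r\leq\log(1+a),\qquad v\leq\log(1+g),\qquad r+v\leq\log(1+a+g).
\]
The first holds by definition. The other two follow because, by
\eqref{eq:key},
\[
v\leq\Big[\log\frac{1+b}{(1+a)^2}\Big]^+\leq\log\Big(1+\frac{g}{1+a}\Big).
\]
Each destination then decodes its private codeword, of power $\sS/\sI$,
against noise and interference of power 2. This allows the rate $\log(D/2)$.

{\bf Sum-rate.}
We have $2r+v=\min\{2\log(1+a)+\kappa,\ \log(1+b)\}$, so the sum-rate is
\[
\min\Big\{2\log\frac{D+\mu k}{2}+\kappa,\ \ \log\frac{D(D+\mu K)}{4}\Big\}.
\]
From $k/\sI\leq1$ and $K/\sI\leq1+\sS/\sI$ we get
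\[
D+\mu k\geq\tfrac12(1+k+\sS/\sI),\qquad
D+\mu K\geq\tfrac12(1+K),\qquad D\geq K/\sI.
\]
The sum-rate is therefore at least $\min\{A+\kappa,B\}$.\hfill$\blacksquare$

\end{document}
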